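\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GF}{\Gamma_{\mathcal{F}}(\mu,\nu)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\At}{At}

\begin{document}

\title[Polar sets for constrained transports]{Polar sets for constrained transports:\\ locality, boundaries and dimension}
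\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transports between two probability measures that are constrained by a lattice cone of functions, such as martingale transports. Assuming that all of them are local, Ciosmak constructed irreducible components and showed that the polar sets inside the components are null for the marginals. We extend both results to non-local transports.

We then ask whether a single set describes all polar sets, as in the theorem of Beiglb\"ock, Nutz and Touzi on the line. For martingale transports in $\R^d$ this holds for all pairs of marginals if and only if $d\leq 3$. It holds in every dimension if the second marginal is absolutely continuous.
\end{abstract}

\maketitle

\section{Introduction}

A set is polar for a family of transports if no member of the family charges it. For the family $\Gamma(\mu,\nu)$ of all transports between probability measures $\mu,\nu$ on $\Omega$, Kellerer \cite{Kellerer} showed that a Borel set is polar precisely when it is \emph{marginally null}, i.e., contained in $(N_1\times\Omega)\cup(\Omega\times N_2)$ with $\mu(N_1)=\nu(N_2)=0$. Constraints create further polar sets. For martingale transports on the line, Beiglb\"ock, Nutz and Touzi \cite[Theorem 3.2]{BNT} found a set $J\subset\Omega\times\Omega$, depending only on $\mu$ and $\nu$, such that
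\begin{equation}\label{eqn:single}
\text{a Borel set $U$ is polar if and only if $U\cap J$ is marginally null.}
\end{equation}
We determine the dimensions in which \eqref{eqn:single} persists. Our positive results hold for the constrained transports of Ciosmak \cite{Ciosmak}, and contain the theorems of that paper on partitioning and on polar sets.

\subsection{General setting}

\begin{assumption}\label{as:main}
The space $\Omega$ is Polish and $p\colon\Omega\to[1,\infty)$ is continuous. The convex cone $\G$ consists of continuous functions, contains the constants and separates points. Its span $\A=\G-\G$ is a separable normed space under $\lVert a\rVert=\sup\lvert a\rvert/p$. The measures $\mu,\nu$ belong to the set $\mathcal{P}_p(\Omega)$ of Borel probability measures that integrate $p$.
\end{assumption}

The structure theory of \cite{Ciosmak} is developed for a standard Borel space and a separable cone, see \cite[Remark 6.3]{Ciosmak}. That setting reduces to ours: choose a Polish topology, with the same Borel sets, in which the weight and a dense sequence in $\A$ are continuous.

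Let $\F$ be the cone of finite maxima of elements of $\G$. A measure $\pi\in\Gamma(\mu,\nu)$ is an \emph{$\F$-transport} if
\begin{equation}\label{eqn:ftransport}
\int h(x)\big(f(y)-f(x)\big)\,d\pi(x,y)\geq 0\quad\text{for all $f\in\F$ and all bounded Borel $h\geq0$.}
\end{equation}
It suffices to check this for $f\in\G$, as one may split $\Omega$ according to which term of a maximum is largest at $x$. We write $\GF$ for the set of $\F$-transports and suppose throughout that it is non-empty. From now on, a \emph{polar} set is a Borel set that is null for every $\F$-transport. Martingale transports in $\R^d$ correspond to the cone of affine functions, and supermartingale transports to the cone of non-increasing ones. In both cases $\dim\A=d+1$.

Let $\Phi\colon\Omega\to\A^*$ be the evaluation map. For a measure $\eta$ that integrates $p$, let $\beta(\eta)\in\A^*$ be the functional $a\mapsto\int a\,d\eta$. We write $\eta'\asymp\eta$ if $c\eta\leq\eta'\leq C\eta$ for some $c,C>0$. For $\eta\in\mathcal{P}_p(\Omega)$, let $K(\eta)$ be the weakly* closed convex hull of $\Phi(\supp\eta)$, and put
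\begin{align*}
\Theta(\eta)&=\{\beta(\eta')\mid \eta'\in\mathcal{P}_p(\Omega),\ \eta'\leq C\eta\text{ for some }C\},\\
\Theta^\circ(\eta)&=\{\beta(\eta')\mid \eta'\in\mathcal{P}_p(\Omega),\ \eta'\asymp\eta\}.
\end{align*}
We call $\Theta(\eta)$ the \emph{core} of $\eta$. In $\R^d$ it is the convex core of Csisz\'ar and Mat\'u\v{s} \cite{CM}.

We denote by $(\lambda_x)$ and $(\lambda^y)$ the disintegrations of $\pi\in\GF$ over the first and the second coordinate, with $\lambda_x\in\mathcal{P}_p(\Omega)$ for all $x$. Following \cite{Ciosmak}, $\pi$ is \emph{local} if almost every $K(\lambda_x)$ is finite-dimensional. It is \emph{maximal} if, for every $\pi'\in\GF$, we have $\supp\lambda'_x\subset\supp\lambda_x$ almost everywhere. Maximal transports always exist.

\subsection{Earlier work}

On the line, the irreducible components of martingale transport are due to Beiglb\"ock and Juillet \cite{BJ}, and \eqref{eqn:single} was extended to supermartingales by Nutz and Stebegg \cite{NS}. Convex pavings of $\R^d$ were constructed by Ghoussoub, Kim and Lim \cite{GKL}, by De March and Touzi \cite{DMT} and by Ob\l\'oj and Siorpaes \cite{OS}. Schachermayer and Tschiderer \cite{ST} recovered the paving from stretched Brownian motion.

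De March and Touzi characterise the polar sets in $\R^d$ by set-valued maps that lie between the components and their closures. Their map is allowed to depend on the polar set. The same holds for the convex-valued maps of De March \cite[Theorem 2.10]{DM}. These require an assumption that is verified there for $d\leq2$, for $d=3$ with $\nu$ absolutely continuous, and under the continuum hypothesis.

The difficulty lies in the mass sent to the relative boundaries of uncountably many components. By Larman's example \cite{Larman}, the endpoints of disjoint segments in $\R^3$ can fill a set of positive volume. Thus disjointness alone does not remove the difficulty, even for absolutely continuous $\nu$. The recent work of Wang \cite{Wang} takes the negligibility of the boundaries as a hypothesis.

For general cones, Ciosmak defines the components as the relative interiors $\rint K(\lambda_x)$, with $\pi$ maximal. If all $\F$-transports are local, these sets are equal or disjoint \cite[Theorem 1.5]{Ciosmak}, and a polar set whose sections lie in them is marginally null \cite[Theorem 1.6]{Ciosmak}. The second statement generalises \cite[Conjecture 1.3]{OS}. For the non-local case, \cite{Ciosmak} refers to finite-dimensional approximations in \cite{Ciosmak2}.

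\subsection{Irreducible components}

Without locality both statements are false for the relative interiors, see Example \ref{exa:gauss}. They can be recovered by building the components from cores.

\begin{theorem}\label{thm:paving}
Let $\pi\in\GF$ be maximal. There exist a Borel set $B$ with $\mu(B)=1$ and convex sets $I(x)\subset\A^*$, $x\in B$, such that:
\begin{enumerate}
\item any two of them are equal or disjoint;
\item $\Theta^\circ(\lambda_x)\subset I(x)$ and $\cl I(x)=K(\lambda_x)$; if $K(\lambda_x)$ is finite-dimensional, then $I(x)=\rint K(\lambda_x)$;
\item some element of $I(x)$ agrees with $\Phi(x)$ on $\G\cap(-\G)$;
\item if $I_1,\dots,I_n$, $n\geq2$, are distinct finite-dimensional members of the family, then there are $a_1,\dots,a_n\in\A$ with $z(a_k)\geq z(a_l)$ for all $k,l$ and $z\in I_k$, and not all of these inequalities are equalities.
\end{enumerate}
Given a polar set $U$, one may arrange in addition that
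\begin{enumerate}[resume]
\item $\{(x,y)\in U\mid x\in B,\ \Phi(y)\in I(x)\}$ is marginally null.
\end{enumerate}
\end{theorem}

By (ii), the sets $\cl I(x)$ are the smallest closed convex sets that confine all $\F$-transports, and in the local case $I(x)$ is the component of \cite{Ciosmak}. Property (iv) says that finitely many components always lie in the domains of linearity of a non-trivial convex function.

\subsection{Polar sets}

Suppose that all $\F$-transports are local. The components are then labelled by a Borel map $q\colon\Omega\to Q=\{0,1\}^{\mathbb{N}}$, see Section \ref{s:local}. For a measure $\gamma$ on $\Omega\times\Omega$, let $\bar\gamma$ be its image under $(x,y)\mapsto(q(x),y)$. For $\pi\in\GF$, let $(\bar\lambda_i)_{i\in Q}$ and $(\bar\lambda^y)_{y\in\Omega}$ be the two disintegrations of $\bar\pi$, and set
\begin{equation*}
J_\pi=\big\{(x,y)\mid \Phi(y)\in\Theta(\bar\lambda_{q(x)})\ \text{ or }\ \bar\lambda^y(\{q(x)\})>0\big\}.
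\end{equation*}
The second alternative means that the component of $x$ supplies a positive fraction of the mass arriving at $y$.

\begin{theorem}\label{thm:cores}
Let $\pi\in\GF$.
\begin{enumerate}
\item Every polar subset of $\{(x,y)\mid\Phi(y)\in\Theta(\lambda_x)\}$ is marginally null.
\item If all $\F$-transports are local, then every polar subset of $J_\pi$ is marginally null.
\end{enumerate}
\end{theorem}

Part (i) needs no locality and already implies \cite[Theorem 1.6]{Ciosmak}. Part (ii) proves the first conjecture in \cite[Remark 14.10]{Ciosmak}. The next two theorems are our main results. They put no condition on the sections of the polar set.

\begin{theorem}\label{thm:main}
The description \eqref{eqn:single} holds in each of the following cases.
\begin{enumerate}
\item The space $\A$ is finite-dimensional and $\Phi_\#\nu$ is absolutely continuous on the hyperplane $\{z\in\A^*\mid z(1)=1\}$. Here $J=\{(x,y)\mid\Phi(y)\in I(x)\}$.
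\item $\dim\A\leq4$.
\item All $\F$-transports are local, and at most countably many components have dimension greater than one.
\end{enumerate}
In cases (ii) and (iii), $J=J_\pi$ for a suitable $\pi\in\GF$.
\end{theorem}

\begin{theorem}\label{thm:counter}
For each $d\geq4$ there are compactly supported $\mu,\nu$ on $\R^d$ and a martingale transport $\pi_0$ between them such that every Borel set of full $\pi_0$-measure contains a polar set that is not marginally null. Consequently, no universally measurable set $J$ satisfies \eqref{eqn:single}.
\end{theorem}

So the description of \cite{BNT} extends to all pairs of measures in convex order on $\R^d$ exactly when $d\leq3$.

\subsection{Methods of proofs}

Theorems \ref{thm:paving} and \ref{thm:cores} follow from explicit exchanges of mass. These develop the mixing of two points in \cite[Section 10]{Ciosmak}. The use of Kellerer's theorem to exclude finite exchanges comes from \cite{BGMS,BJ}, and Theorem \ref{thm:paving}(iv) is a relative of the martingale monotonicity in \cite{DM,GKL}.

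For Theorem \ref{thm:main}(i) we push the boundary mass towards the centres of the components, and show that it remains absolutely continuous. This would produce uncountably many disjoint sets of positive volume.

The hardest case is that of planar components in $\R^3$. We have to exclude that each component spreads its mass diffusely over boundary points, each of which is fed diffusely by the components. Theorem \ref{thm:paving}(iv) forces nearby incidences to occur only in rare positions, and an entropy count shows that this is impossible. In $\R^4$ the incidences between points and lines of the plane give such a configuration, and this leads to Theorem \ref{thm:counter}.

\section{Preliminaries}\label{s:prelim}

We use the following form of Kellerer's theorem, see \cite{Kellerer} and \cite[Proposition 2.1]{BGMS}.

\begin{theorem}\label{thm:kellerer}
Let $\mu_1,\dots,\mu_n$ be Borel probability measures on Polish spaces. Suppose that a Borel subset $W$ of the product is null for every measure with these marginals. Then there are Borel sets $N_k$ with $\mu_k(N_k)=0$ such that every $(x_1,\dots,x_n)\in W$ has $x_k\in N_k$ for some $k$.
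\end{theorem}

\subsection{Cores}

The next lemma is known, see \cite{CM} and \cite[Section 13]{Ciosmak}.

\begin{lemma}\label{lem:core}
For $\eta\in\mathcal{P}_p(\Omega)$, the sets $\Theta^\circ(\eta)\subset\Theta(\eta)$ are dense convex subsets of $K(\eta)$. If $K(\eta)$ is finite-dimensional, then $\Theta^\circ(\eta)=\rint K(\eta)$, and $\beta(\eta')\in\Theta(\eta)$ for every $\eta'\in\mathcal{P}_p(\Omega)$ with $\eta'\ll\eta$.
\end{lemma}
\begin{proof}
Both sets are convex, and lie in $K(\eta)$ by the Hahn--Banach theorem. To approximate $\Phi(y)$ for $y\in\supp\eta$, condition $\eta$ on a small ball around $y$ and mix in a small multiple of $\eta$. This proves density.

In finite dimension, a dense convex subset contains the relative interior. If $z$ is a relative boundary point, then $z(a)=0$ for some $a\in\A$ that is non-negative and not identically zero on $\supp\eta$. Hence $z\notin\Theta^\circ(\eta)$. If such a point equals $\beta(\eta')$ with $\eta'\ll\eta$, then $\eta'$ is concentrated on $\{a=0\}$. We condition $\eta$ on this set and use induction on the dimension.
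\end{proof}

\begin{remark}\label{rem:selection}
The measures dominated by $C\eta$ form a weakly compact set, on which $\beta$ is continuous. A Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformisation \cite[Theorem 18.18]{Kechris}. Therefore the relations $z\in\Theta(\eta)$ and $z\in\Theta^\circ(\eta)$ are Borel, and the representing measure and its constants may be chosen as Borel functions of $(\eta,z)$. All choices of dominated measures below are made in this way.
\end{remark}

\subsection{Maximal transports}

The set $\GF$ is closed under mixtures. It is also weakly closed, because the marginals are fixed and continuous $h$ suffice in \eqref{eqn:ftransport}.

\begin{lemma}\label{lem:maximal}
Let $r$ be a Borel map from $\Omega$ to a Polish space, and let $E_1,E_2,\ldots\subset\Omega\times\Omega$ be Borel. There is $\pi\in\GF$ such that for every $\pi'\in\GF$, every $k$ and $r_\#\mu$-almost every $i$,
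\begin{equation*}
\pi(E_k\mid r(x)=i)=0\quad\text{implies}\quad\pi'(E_k\mid r(x)=i)=0.
\end{equation*}
\end{lemma}
\begin{proof}
For each $k$, take a sequence of $\F$-transports $\pi'$ along which the measure of $\{i\mid\pi'(E_k\mid r(x)=i)>0\}$ tends to its supremum. Let $\pi$ be a mixture of all of them with positive weights. If the implication failed for some $\pi'$, then $(\pi+\pi')/2$ would exceed the supremum.
\end{proof}

Fix a countable base $(O_k)$ of $\Omega$. With $r=\mathrm{id}$ and $E_k=\Omega\times O_k$, the lemma yields a maximal transport. Its average with any $\F$-transport is again maximal. Using a maximal transport, define $q\colon\Omega\to Q$ by letting $q_k(x)=1$ if and only if $\lambda_x(O_k)>0$. Thus $q(x)$ encodes $\supp\lambda_x$. Moreover,
\begin{equation}\label{eqn:outside}
\{(x,y)\mid y\notin\supp\lambda_x\}=\bigcup_k\{q_k=0\}\times O_k\quad\text{is polar.}
\end{equation}

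\section{Exchanges of mass}\label{s:exchange}

\begin{definition}
A finite measure $\gamma$ on $\Omega\times\Omega$ is \emph{admissible} if its marginals are absolutely continuous with respect to $\mu$ and $\nu$. It is \emph{attainable} if $\gamma\ll\pi$ for some $\pi\in\GF$.
\end{definition}

A finite measure that is a countable sum of attainable measures is attainable. So, in proving attainability, we may cut a measure into pieces on which finitely many given finite Borel functions are bounded.

Suppose that every admissible measure concentrated on a Borel set $Z$ is attainable. Then every polar $U\subset Z$ is marginally null. Indeed, the restriction to $U$ of any $\gamma\in\Gamma(\mu,\nu)$ is attainable, hence zero, and Theorem \ref{thm:kellerer} applies.

The following is a restatement of \cite[Proposition 7.4]{Ciosmak}.

\begin{lemma}\label{lem:exchange}
Let $\pi\in\GF$. Let $\rho_+,\rho_-$ be finite measures with equal second marginals, such that $\rho_-\leq C\pi$ and
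\begin{equation*}
\int h(x)a(y)\,d\rho_+=\int h(x)a(y)\,d\rho_-\quad\text{for all $a\in\A$ and all bounded Borel $h$.}
\end{equation*}
Then $\pi+(\rho_+-\rho_-)/C$ is an $\F$-transport. It dominates $\rho_+/C$, so $\rho_+$ is attainable.
\end{lemma}
\begin{proof}
The new measure is non-negative. It has the same marginals as $\pi$, since $1\in\A$, and gives the same values in \eqref{eqn:ftransport} for $f\in\G$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $\rho$ be a finite measure on the triples $(x,y,\eta)\in\Omega\times\Omega\times\mathcal{P}_p(\Omega)$ with $\beta(\eta)=\Phi(y)$. Suppose that its $y$-marginal is at most $C\nu$ and that $\int\delta_x\otimes\eta\,d\rho\leq C\pi$ for some $\pi\in\GF$. Then its $(x,y)$-marginal is attainable.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:exchange} to
\begin{equation*}
\rho_+=\int(\delta_x\otimes\delta_y+\lambda^y\otimes\eta)\,d\rho,\qquad
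\rho_-=\int(\delta_x\otimes\eta+\lambda^y\otimes\delta_y)\,d\rho\leq 2C\pi.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cores}(i)]
Let $\gamma$ be admissible and concentrated on the given set. Choose $\eta_{x,y}\leq C(x,y)\lambda_x$ with $\beta(\eta_{x,y})=\Phi(y)$. After cutting $\gamma$ into pieces, $C(x,y)$ and the densities of both marginals are bounded. Lemma \ref{lem:swap} then shows that $\gamma$ is attainable.
\end{proof}

\section{Irreducible components}\label{s:components}

In this section $\pi$ is maximal and $q$ is defined by its disintegration. For a finite non-empty set $T\subset\Omega$, let $\lambda_T$ be the average of the measures $\lambda_x$, $x\in T$.

\begin{definition}
A \emph{redistribution} on $T$ is a family $(\lambda'_x)_{x\in T}$ of probability measures with average $\lambda_T$ and with $\beta(\lambda_x')=\beta(\lambda_x)$ for $x\in T$. The set $T$ is \emph{linked} if some redistribution satisfies $\lambda'_x\asymp\lambda_T$ for all $x\in T$.
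\end{definition}

Singletons are linked. If $T$ is linked and $x\in T$, then $\beta(\lambda_x)\in\Theta^\circ(\lambda_T)$. As in Remark \ref{rem:selection}, the set $W_n$ of $n$-tuples of distinct points that form a linked set is Borel. On it we make a Borel choice of a redistribution $(\lambda'_1,\dots,\lambda'_n)$ as in the definition.

\begin{lemma}\label{lem:null}
Let $U$ be polar. There are Borel sets $B,N$ with $\mu(B)=1$ and $\nu(N)=0$ such that for every linked $T\subset B$:
\begin{enumerate}
\item $q$ is constant on $T$;
\item if $x\in T$, $(x,y)\in U$ and $\Phi(y)\in\Theta(\lambda_T)$, then $y\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be a measure on $W_n$ whose marginals are at most $\mu$. Lemma \ref{lem:exchange} applies to
\begin{equation*}
\rho_+=\int\sum_k\delta_{x_k}\otimes\lambda'_k\,d\rho,\qquad\rho_-=\int\sum_k\delta_{x_k}\otimes\lambda_{x_k}\,d\rho\leq n\pi,
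\end{equation*}
and gives $\pi'\in\GF$ with $\rho_+\leq n\pi'$. By \eqref{eqn:outside}, $\rho$-almost every tuple satisfies $\supp\lambda_T\subset\supp\lambda_{x_k}$ for all $k$, so $q$ is constant on it. Theorem \ref{thm:kellerer}, applied for each $n$, gives (i).

Now consider the tuples $(x_1,\dots,x_n,y)\in W_n\times\Omega$ such that $(x_1,y)\in U$ and $\Phi(y)=\beta(\eta)$ for some $\eta\leq m\lambda'_1$. Let $\rho$ be a measure on them with marginals at most $\mu,\dots,\mu,\nu$. The preceding construction gives $\int\delta_{x_1}\otimes\eta\,d\rho\leq mn\pi'$. By Lemma \ref{lem:swap}, the $(x_1,y)$-marginal of $\rho$ is attainable. It is concentrated on $U$, so $\rho=0$. Theorem \ref{thm:kellerer}, applied for all $m$ and $n$, gives (ii).
\end{proof}

\begin{lemma}\label{lem:union}
Let $T,T'$ be linked, and suppose that $\Theta^\circ(\lambda_T)$ meets $\Theta^\circ(\lambda_{T'})$. Then $T\cup T'$ is linked, and $\Theta^\circ(\lambda_{T\cup T'})$ contains both of these sets.
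\end{lemma}
\begin{proof}
Extend the two redistributions to $T\cup T'$ by leaving the remaining measures unchanged, and average them. We obtain a redistribution with $\lambda'_x\geq c\lambda_T$ on $T$ and $\lambda'_x\geq c\lambda_{T'}$ on $T'$, for some $c>0$. Take probability measures $\eta\asymp\lambda_T$ and $\eta'\asymp\lambda_{T'}$ with $\beta(\eta)=\beta(\eta')$. For every $(x,x')\in T\times T'$, add $\varepsilon(\eta'-\eta)$ to $\lambda'_x$ and subtract it from $\lambda'_{x'}$. For small $\varepsilon>0$, the result shows that $T\cup T'$ is linked.

Fix $x\in T$. Any $z\in\Theta^\circ(\lambda_T)$ equals $t\beta(\lambda_x)+(1-t)z'$ for some $t\in(0,1)$ and $z'\in\Theta(\lambda_T)$. Since $\beta(\lambda_x)\in\Theta^\circ(\lambda_{T\cup T'})$, also $z\in\Theta^\circ(\lambda_{T\cup T'})$. The same argument applies to $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paving}]
Take $B$ from Lemma \ref{lem:null}, with $U=\emptyset$ if no polar set is given. By \eqref{eqn:ftransport} and separability, we may shrink $B$ so that $\beta(\lambda_x)$ agrees with $\Phi(x)$ on $\G\cap(-\G)$ for all $x\in B$. Define
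\begin{equation*}
I(x)=\bigcup\{\Theta^\circ(\lambda_T)\mid T\subset B\text{ is linked},\ x\in T\}.
\end{equation*}
All sets in the union contain $\beta(\lambda_x)$, which gives (iii). By Lemma \ref{lem:union} the union is directed, so $I(x)$ is convex.

If $I(x)$ meets $I(x')$, then some linked $T_0\subset B$ contains both $x$ and $x'$. For every linked $T\subset B$ containing $x$, Lemma \ref{lem:union} gives $\Theta^\circ(\lambda_T)\subset\Theta^\circ(\lambda_{T\cup T_0})\subset I(x')$. By symmetry, (i) follows. Lemma \ref{lem:null}(i) gives $K(\lambda_T)=K(\lambda_x)$, so (ii) follows from Lemma \ref{lem:core}. Lemma \ref{lem:null}(ii) gives (v).

For (iv), let $I_k=I(x_k)$, and let $V$ be the span of these sets. Let $\mathcal{C}\subset V^n$ consist of the vectors
\begin{equation*}
\Big(\sum_{l\neq k}(z_{kl}-z_{lk})\Big)_{k=1}^n,\qquad z_{kl}\in\{tz\mid t>0,\ z\in I_k\}.
\end{equation*}
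As a linear image of a relatively open convex set, $\mathcal{C}$ is relatively open and convex. Suppose that $0\in\mathcal{C}$, and write the corresponding $z_{kl}$ as $\beta(\eta_{kl})$ with $\eta_{kl}\asymp\lambda_{x_k}$. For small $\varepsilon>0$, the measures $\lambda_{x_k}+\varepsilon\sum_{l\neq k}(\eta_{lk}-\eta_{kl})$ show that $\{x_1,\dots,x_n\}$ is linked. Then the sets $I_k$ intersect, which is false.

Hence some linear functional is strictly positive on $\mathcal{C}$, by \cite[Theorem 11.2]{Rockafellar}. It is given by some $(a_1,\dots,a_n)\in\A^n$, and $\sum_{k\neq l}z_{kl}(a_k-a_l)>0$ for all choices of $z_{kl}$. Scaling the $z_{kl}$ separately gives (iv).
\end{proof}

\begin{example}\label{exa:gauss}
Consider martingale transports in $\ell^2$. Let $\nu_1$ be the law of $(4^{-k}G_k)_{k}$, where the $G_k$ are independent standard Gaussians, and let $m=(2^{-k})_k$. Put $\mu=\frac12(\delta_0+\delta_m)$ and $\nu=\frac12(\nu_1+\delta_m)$. The linear functions $y\mapsto2^ky_k$ converge in $L^1(\nu)$ to the indicator of $\{m\}$. For any martingale transport, $\lambda_0\leq2\nu$ has barycentre zero, so $\lambda_0(\{m\})=0$. Thus $\lambda_0=\nu_1$ and $\lambda_m=\delta_m$.

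The sets $\rint K(\lambda_0)=\ell^2$ and $\rint K(\lambda_m)=\{m\}$ are neither equal nor disjoint. The set $\{(0,m)\}$ is polar and is not marginally null, although $m\in\rint K(\lambda_0)$.
\end{example}

\section{Local transports}\label{s:local}

In Sections \ref{s:local}, \ref{s:ac} and \ref{s:complete} all $\F$-transports are local. We shrink $B$ so that all components are finite-dimensional. For $x,x'\in B$ we then have $I(x)=I(x')$ if and only if $q(x)=q(x')$. We write $I_i$ for the component with label $i$, and $\partial I_i$ for its relative boundary. For every maximal transport, Lemma \ref{lem:core} gives $I(x)=\Theta^\circ(\lambda_x)$ and $I_i=\Theta^\circ(\bar\lambda_i)$ almost everywhere. In particular, the graphs of these set-valued maps are Borel once null sets are discarded.

We first show that attainability depends on $x$ only through its component.

\begin{lemma}\label{lem:lift}
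If $\gamma$ is admissible and $\bar\gamma\ll\bar\pi$ for some $\pi\in\GF$, then $\gamma$ is attainable.
\end{lemma}
\begin{proof}
We may suppose that $\pi$ is maximal, that $\bar\gamma\leq n\bar\pi$, and that the first marginal of $\gamma$ is at most $n\mu$. Glue $\gamma$ to the conditional laws of $\pi$ given $(q(x),y)$. This yields a measure $\rho$ on triples $(x,y,x')$ with $q(x)=q(x')$. Its $(x,y)$-marginal is $\gamma$ and its $(x',y)$-marginal is at most $n\pi$.

Almost everywhere, $\Phi(y)\in\cl I(x)$ and $\beta(\lambda_{x'})\in I(x)$. Their midpoint therefore lies in $I(x)=\Theta^\circ(\lambda_x)$. So there is a measure $\eta\leq m\lambda_x$ with $\beta(\eta)=\Phi(y)+\beta(\lambda_{x'})$. After cutting $\rho$ into pieces, $m$ is constant. Now Lemma \ref{lem:exchange} applies to
\begin{align*}
\rho_+&=\int\big(\delta_x\otimes(\delta_y+\lambda_{x'})+\delta_{x'}\otimes\eta\big)\,d\rho,\\
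\rho_-&=\int\big(\delta_x\otimes\eta+\delta_{x'}\otimes(\delta_y+\lambda_{x'})\big)\,d\rho\leq(m+2)n\pi.\qedhere
\end{align*}
\end{proof}

For $\pi\in\GF$, consider the Borel set
\begin{equation*}
\At_\pi=\{(i,y)\in Q\times\Omega\mid\bar\lambda_i(\{y\})>0\text{ or }\bar\lambda^y(\{i\})>0\}.
\end{equation*}

\begin{lemma}\label{lem:atoms}
If $\gamma$ is admissible and $\bar\gamma$ is concentrated on $\At_\pi$, then $\bar\gamma\ll\bar\pi$.
\end{lemma}
\begin{proof}
Let $\bar\pi(N)=0$. For almost every $i$, the section of $N$ at $i$ contains no atom of $\bar\lambda_i$. For almost every $y$, the section at $y$ contains no atom of $\bar\lambda^y$. Hence $N\cap\At_\pi$ is marginally null for $q_\#\mu$ and $\nu$, and $\bar\gamma(N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cores}(ii)]
By Lemma \ref{lem:lift}, the measure $\int\delta_x\otimes\bar\lambda_{q(x)}\,d\mu$ is attainable. So some $\pi'\in\GF$ satisfies $\bar\lambda_{q(x)}\ll\lambda'_x$ almost everywhere. Lemma \ref{lem:core} gives $\Theta(\bar\lambda_{q(x)})\subset\Theta(\lambda'_x)$. Thus part (i), applied to $\pi'$, covers the first alternative in the definition of $J_\pi$. Lemmata \ref{lem:atoms} and \ref{lem:lift} cover the second.
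\end{proof}

\begin{remark}
The first conjecture in \cite[Remark 14.10]{Ciosmak} concerns sets whose sections consist of points $y$ with $\Phi(y)\in\Theta(\lambda_{x'})$ for almost every $x'$ with a given label $i$. Average the representing measures over a set of such $x'$ of positive conditional measure, on which their constants are bounded. This shows that $\Phi(y)\in\Theta(\bar\lambda_i)$, so the conjecture follows.
\end{remark}

\section{Absolutely continuous targets}\label{s:ac}

When $\dim\A=d+1$, we identify $\{z\in\A^*\mid z(1)=1\}$ with $\R^d$, the space $\Omega$ with the Borel set $\Phi(\Omega)$, and $\A$ with the affine functions.

For quadratic $g$, the density bound in the next proof is the one for McCann's interpolation \cite{McCann}. Passing from optimisers to the convex order is in the spirit of \cite{CDG}. A related non-concentration property, for the faces of a single convex function, was proved in \cite{CD}.

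\begin{lemma}\label{lem:density}
Let $Y,Z$ be bounded random vectors in $\R^d$, let $Y$ have density at most $M$, and let $s\in(0,1)$. There is a coupling $(Y',Z')$ of the laws of $Y$ and $Z$ such that $(1-s)Y'+sZ'$ has density at most $M(1-s)^{-d}$ and dominates $(1-s)Y+sZ$ in convex order.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the set of laws of $(1-s)Y'+sZ'$, over all couplings, that satisfy this density bound. It is convex and weakly compact.

Let $g\in C^2(\R^d)$ be uniformly convex, and let $(Y',Z')$ maximise $\E g((1-s)Y'+sZ')$ among all couplings. By Kantorovich duality, there is a continuous function $\psi$ on the support of the law of $Z$ such that in
\begin{equation*}
\varphi(y)=\max_z\big(g((1-s)y+sz)-\psi(z)\big)
\end{equation*}
the maximum for $y=Y'$ is almost surely attained at $Z'$. The function $\varphi$ is uniformly convex. By Alexandrov's theorem, it is twice differentiable almost everywhere. Let $y$ be such a point, let $z$ be a maximiser, and put $w=(1-s)y+sz$. Then
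\begin{equation*}
\nabla\varphi(y)=(1-s)\nabla g(w),\qquad D^2\varphi(y)\geq(1-s)^2D^2g(w).
\end{equation*}
Hence $w=T(y)$, where $T=(\nabla g)^{-1}\circ(\nabla\varphi/(1-s))$ is injective and $\det DT\geq(1-s)^d$. By the area formula, the law of $T(Y')=(1-s)Y'+sZ'$ belongs to $\mathcal{K}$.

Let $m_0$ be the law of $(1-s)Y+sZ$. We have shown that $\max_{m\in\mathcal{K}}\int g\,d(m-m_0)\geq0$ for every $g$ as above. These functions form a convex set. By the minimax theorem, a single $m\in\mathcal{K}$ satisfies $\int g\,d(m-m_0)\geq0$ for all of them. By approximation, this holds for every convex $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
In view of Theorem \ref{thm:cores}(i) and \eqref{eqn:outside}, it suffices to show that $\{(x,y)\mid y\in\partial I(x)\}$ is polar. Suppose that some $\pi\in\GF$ charges it. We may take $\pi$ maximal. The point $z(x)=\beta(\bar\lambda_{q(x)})\in I(x)$ depends only on $q(x)$. Choose $\eta_x\asymp\lambda_x$ with $\beta(\eta_x)=z(x)$.

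Condition $\pi$ on a part of the above set, of positive measure, on which $y$, $z(x)$, the density of $\nu$ at $y$ and the constant in $\eta_x\leq C\lambda_x$ are bounded. Let $(X,Y)$ have the resulting law, and put $Z=z(X)$.

Fix $s\in(0,1)$ and take $(Y',Z')$ from Lemma \ref{lem:density}. By Strassen's theorem \cite{Strassen}, laws in convex order admit a martingale coupling. After gluing, we may therefore suppose that
\begin{equation}\label{eqn:martingale}
\E\big((1-s)Y'+sZ'\mid X,Y\big)=(1-s)Y+sZ,
\end{equation}
and that $Z'=z(X')$, where $X'$ has the law of $X$. Lemma \ref{lem:exchange} applies to
\begin{equation*}
\rho_+=\E\big[\delta_X\otimes((1-s)\delta_{Y'}+s\eta_{X'})\big],\qquad\rho_-=\E\big[\delta_X\otimes((1-s)\delta_Y+s\eta_X)\big].
\end{equation*}
By \eqref{eqn:outside}, $q_k(X')\leq q_k(X)$ almost surely for all $k$. These variables have equal laws, so $q(X')=q(X)$ and $Z'=Z$. Now \eqref{eqn:martingale} reads $\E(Y'\mid X,Y)=Y$. Since $\E\lvert Y'\rvert^2=\E\lvert Y\rvert^2$, we get $Y'=Y$.

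Thus $(1-s)Y+sZ$ has a density, and the analytic set
\begin{equation*}
\Sigma_s=\{(1-s)y+sz(x)\mid x\in B,\ y\in\partial I(x)\}
\end{equation*}
has positive volume. Here $B$ is shrunk so that $z(x)\in I(x)$ on it. The sets $\Sigma_s$, $s\in(0,1)$, are pairwise disjoint. Indeed, the displayed point lies in $I(x)$, which determines $z(x)$, and a ray from $z(x)$ meets $\partial I(x)$ at most once. There are uncountably many of these sets, which is a contradiction.
\end{proof}

\section{Planar components in dimension three}\label{s:three}

\begin{proposition}\label{pro:planar}
Let $(I_i)$ be pairwise disjoint, relatively open, two-dimensional convex sets in $\R^3$, indexed by a standard Borel space. Suppose that
\begin{enumerate}
\item[(R)] for any $n\geq2$ distinct members $I_{i_1},\dots,I_{i_n}$ there are affine functions $L_1,\dots,L_n$ on $\R^3$, not all equal, with $L_k\geq L_l$ on $I_{i_k}$ for all $k,l$.
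\end{enumerate}
Then no probability measure $\gamma$ on pairs $(i,y)$ has all of the following properties: $y\in\partial I_i$ almost surely, the conditional laws of $y$ given $i$ vanish on lines, and the conditional laws of $i$ given $y$ have no atoms.
\end{proposition}

\subsection{An entropy estimate}

Put $\kappa=1/4000$. Two half-open dyadic intervals $A,A'$ of length $2^{-n}$ are called \emph{$n$-neighbours} if $A'=A+j2^{-n}$ with $\lvert j\rvert\in\{2,3\}$.

\begin{lemma}\label{lem:entropy}
Let $\xi$ be a non-zero finite measure on a bounded Borel set $Z\subset\R^2$, with marginals $\xi_1,\xi_2$. Suppose that for all large $n$, all $n$-neighbours $A,A'$ and $k=1,2$,
\begin{equation}\label{eqn:rare}
\xi\big(\{z\in Z\mid z_k\in A,\ \lVert z-z'\rVert_\infty<4\cdot2^{-n}\text{ for some $z'\in Z$ with $z'_k\in A'$}\}\big)\leq\kappa\xi_k(A).
\end{equation}
Then $\xi$ has an atom.
\end{lemma}
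\begin{proof}
Normalise $\xi$. For a dyadic square $P$ of side $2^{-n}$, let $P^+$ be the $3\times3$ block of such squares centred at $P$. Put
\begin{equation*}
H_n=-\sum_P\xi(P)\log\xi(P),\qquad V_n=-\sum_P\xi(P)\log\xi(P^+).
\end{equation*}
By Jensen's inequality, $H_n\leq V_n+\log9$. Let $\phi(a,b)=a\log(1+b/a)$ and $\phi(0,b)=0$. This function is concave and homogeneous, hence superadditive, and it is non-decreasing in each variable.

The block around the parent of $P$ is covered by $P^+$ and by the $40$ squares $P+2^{-n}j$, where $j\in\mathbb{Z}^2$ and $\lVert j\rVert_\infty\in\{2,3\}$. Therefore
\begin{equation}\label{eqn:increment}
V_n-V_{n-1}\leq\sum_j\sum_P\phi\big(\xi(P),\xi(P+2^{-n}j)\big).
\end{equation}
Fix $j$, and choose $k$ with $\lvert j_k\rvert\in\{2,3\}$. Group the squares by their $k$-th projection $A$, and write $A'=A+2^{-n}j_k$. A term of the sum is non-zero only if both squares have positive mass. By \eqref{eqn:rare}, such squares $P$ over $A$ have total mass at most $\kappa\xi_k(A)$, and their translates have total mass at most $\kappa\xi_k(A')$. So, for large $n$, the inner sum in \eqref{eqn:increment} is at most $\kappa\sum_A\phi(\xi_k(A),\xi_k(A'))$.

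Let $H^s_n$ be the entropy of $\xi_k$ for the dyadic partition of level $n$ shifted by $s\in[0,1)$, and let $n\geq3$. For a set of shifts of measure at least $1/2$, the union $A\cup A'$ lies in one shifted cell of level $n-3$. A point of the shifted grid of level $n$ then cuts this cell into two parts, one containing $A$ and the other $A'$. The cell therefore contributes at least $\phi(\xi_k(A),\xi_k(A'))$ to $H^s_n-H^s_{n-3}$. Each cell contains at most eight intervals $A$. Hence
\begin{equation*}
\sum_A\phi\big(\xi_k(A),\xi_k(A')\big)\leq16\int_0^1(H^s_n-H^s_{n-3})\,ds.
\end{equation*}
The sum of the right-hand sides over $n\leq N$ is at most $48\sup_sH_N^s\leq48(H_N+\log2)$.

Summing \eqref{eqn:increment} gives $H_N\leq C+40\cdot48\kappa H_N\leq C+H_N/2$, with $C$ independent of $N$. So $H_N$ is bounded. Since $H_N\geq-\log\max_P\xi(P)$, there are arbitrarily small squares with mass bounded from below. By compactness, $\xi$ has an atom.
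\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition \ref{pro:planar}]
Suppose that $\gamma$ exists. Its three properties survive conditioning on a set of positive measure.

\medskip
\textbf{Step 1. Ordering the sets.}
We may suppose that $y$ is bounded. Let $D_i$ be the relative interior of the convex hull of the support of $y$ given $i$. It is two-dimensional, so $D_i\subset I_i$, and $y\in\partial D_i$ almost surely. The sets $D_i$ satisfy (R), and $\cl D_i$ is a Borel function of $i$ in the Hausdorff metric. We do not change these sets any further.

Each $D_i$ has an injective coordinate projection whose image contains a closed rational disc. By conditioning, we may suppose that the projection and the disc are the same for all $i$. In suitable affine coordinates $(u,w)\in\R^2\times\R$,
\begin{equation*}
D_i=\{(u,\ell_i(u))\mid u\in C_i\}.
\end{equation*}
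Here $\ell_i$ is affine, and the open convex sets $C_i$ are uniformly bounded and contain the closed unit disc. By disjointness, $t=\ell_i(0)$ determines $i$, so we use $t$ as the index. It ranges over a bounded set, and
\begin{equation}\label{eqn:order}
\ell_t-\ell_s>0\ \text{ on }C_s\cap C_t\quad\text{whenever }s<t.
\end{equation}
There is a constant $R$ such that every affine $h$ that is non-negative on the unit disc satisfies
\begin{equation}\label{eqn:harnack}
\lvert\nabla h\rvert\leq h(0)\quad\text{and}\quad\lvert h\rvert\leq Rh(0)\ \text{ on every }\cl C_t.
\end{equation}

\medskip
\textbf{Step 2. Tangent lines.}
A planar convex set has at most countably many corners and edges. Hence almost every pair $(t,y)$ is \emph{smooth}: within its plane, $D_t$ has a unique supporting line $T$ at $y$, and $T\cap\cl D_t=\{y\}$. We claim that at most three tangent lines occur among the smooth pairs with a given $y$.

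Take finitely many such pairs, with tangents $T_k$, and apply (R). The function $L_k-L_l$ is non-negative on the $k$-th set and vanishes at $y$. So it vanishes on $T_k$. Thus all the functions agree on $\bigcup_kT_k$, and this union lies in a plane.

Suppose that two distinct tangents occur at $y$. Then all tangents lie in the plane $\Pi$ that these two span. At most one of the sets $D_t$ lies in $\Pi$. Each of the others lies in one of the two open half-spaces bounded by $\Pi$. If two sets in the same half-space had distinct tangents, (R) would give a non-zero affine function that vanishes on $\Pi$, is non-negative on one set and is non-positive on the other. This is impossible, and the claim follows.

Write $v=(y,T)$, and let $S$ be the set of pairs $(t,v)$ that come from smooth pairs. By the claim, the conditional laws of $t$ given $v$ have no atoms. Let $u_v$ be the projection of $y$. Let $\tau_v$ be the affine function on $\R^2$ that vanishes on the projection of $T$ and has $\tau_v(0)=1$. If $(t,v)\in S$, then every affine $h$ with $h\geq0$ on $C_t$ and $h(u_v)=0$ equals $h(0)\tau_v$. Also,
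\begin{equation}\label{eqn:pencil}
\ell_t-\ell_s=(t-s)\tau_v\quad\text{whenever }(s,v),(t,v)\in S.
\end{equation}

\medskip
\textbf{Step 3. Bad intervals are rare.}
Fix $M,\varepsilon>0$, put $\alpha=\varepsilon/(2M)$, and fix $\alpha'\in(0,\alpha)$. Let $S'$ consist of those $(t,v)\in S$ for which there are $(t^-,v),(t^+,v)\in S$ with $t-t^-$ and $t^+-t$ in $[\alpha',\alpha]$. Call an interval $[s,t]$, $s<t$, \emph{bad} if there are $(s,v),(t,v')\in S'$ such that, with $u=u_v$ and $u'=u_{v'}$,
\begin{gather}
\max\{\tau_v(u'),\tau_{v'}(u)\}\leq M(t-s),\label{eqn:close}\\
\min\{(\ell_t-\ell_s)(u),(\ell_t-\ell_s)(u')\}>\varepsilon(t-s).\label{eqn:gap}
\end{gather}
Let $F$ be the set of points each of whose neighbourhoods contains a bad interval. We claim that $F$ is finite.

Otherwise, for some $N>4R/\varepsilon$, there are $N$ disjoint bad intervals $[s_k,t_k]$ inside one open interval of length $\alpha'$. Let $v_k,v'_k$ be their witnesses. Choose $g_k=s_k^+$ with $(g_k,v_k)\in S$ and $e_k=t_k^-$ with $(e_k,v'_k)\in S$. Each interval $[e_k,g_k]$ contains all $N$ bad intervals.

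Apply (R) to the set of all indices $e_k,s_k,t_k,g_k$. For indices $r,r'$ in this set, put
\begin{equation*}
m(r)=\partial_wL_r,\qquad h_{r,r'}(u)=(L_r-L_{r'})(u,\ell_r(u)).
\end{equation*}
Then $h_{r,r'}\geq0$ on $C_r$, and $h_{r,r'}+h_{r',r}=(m(r')-m(r))(\ell_{r'}-\ell_r)$. In particular,
\begin{equation}\label{eqn:atzero}
0\leq h_{r,r'}(0)\leq(m(r')-m(r))(r'-r).
\end{equation}
So $m$ is non-decreasing. If $m(r)=m(r')$, then $h_{r,r'}=0$ by \eqref{eqn:harnack}, whence $L_r=L_{r'}$. Thus $m$ is not constant.

Fix $k$ and drop it from the notation. The point $y'=(u',\ell_t(u'))$ lies in $\cl D_t$, so $L_g(y')\leq L_t(y')$. Subtracting $L_s(y')$, we get
\begin{equation}\label{eqn:key}
(m(g)-m(s))(\ell_t-\ell_s)(u')-h_{s,g}(u')\leq h_{t,s}(u').
\end{equation}
By \eqref{eqn:harnack} and \eqref{eqn:atzero}, the right-hand side is at most $R(m(t)-m(s))(t-s)$. The point $(u,\ell_s(u))$ lies in $\cl D_s\cap\cl D_g$, so $h_{s,g}(u)=0$ and $h_{s,g}=h_{s,g}(0)\tau_v$. By \eqref{eqn:atzero} and \eqref{eqn:close},
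\begin{equation*}
h_{s,g}(u')\leq(m(g)-m(s))\,\alpha M(t-s)=\tfrac{\varepsilon}{2}(m(g)-m(s))(t-s).
\end{equation*}
Now \eqref{eqn:gap} and \eqref{eqn:key} give $m(g)-m(s)\leq\frac{2R}{\varepsilon}(m(t)-m(s))$. After the reflection $w\mapsto-w$, the same argument gives $m(t)-m(e)\leq\frac{2R}{\varepsilon}(m(t)-m(s))$.

With $\Sigma=\sum_l(m(t_l)-m(s_l))$, we conclude that for every $k$
\begin{equation*}
\Sigma\leq m(g_k)-m(e_k)\leq\frac{4R}{\varepsilon}\big(m(t_k)-m(s_k)\big).
\end{equation*}
Summing over $k$ gives $N\Sigma\leq4R\Sigma/\varepsilon$, so $\Sigma=0$. Then $m$ is constant on each of the overlapping intervals $[e_k,g_k]$, hence constant. This contradiction proves the claim.

\medskip
\textbf{Step 4. A measure in the plane.}
Sample $v$, and then sample $z_1,z_2$ independently from the conditional law of $t$ given $v$. Let $\xi$ be the law of $z=(z_1,z_2)$. Both its marginals equal the law $\vartheta$ of $t$, which has no atoms. Almost surely $z_1\neq z_2$. By \eqref{eqn:pencil} and smoothness, $z$ then determines $v$. Write $v(z)$ and $u(z)=u_{v(z)}$ for the resulting Borel functions.

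We now fix the constants of Step 3, in the following order.
\begin{enumerate}
\item[(a)] Choose $\delta>0$ so that $\lvert z_1-z_2\rvert\geq\delta$ with probability above $0.9$. Put $M=5R/\delta$.
\item[(b)] Choose $\varepsilon>0$ so that, for $t$ in a set of $\vartheta$-measure above $0.95$,
\begin{equation*}
\gamma\big(\lvert h(u_v)\rvert\leq12\varepsilon\mid t\big)\leq\kappa/10\quad\text{for all affine $h$ with $h(0)=1$.}
\end{equation*}
This is possible. For bounded $u_v$, the event confines $u_v$ to a strip of width $O(\varepsilon)$, and a compactly supported measure that vanishes on lines gives uniformly small mass to thin strips.
\item[(c)] Choose $\alpha'$ so that $(t,v)\in S'$ with probability above $0.95$. This is possible, because a non-atomic measure on $\R$ charges all one-sided neighbourhoods of almost every point.
\end{enumerate}
By Lusin's theorem, there is a compact set $Z$ with $\xi(Z)>1/2$ and the following properties. On $Z$ the conditions in (a)--(c) hold for both coordinates, and $u(z)$ is continuous. The projections $Z_1,Z_2$ of $Z$ miss the finite set $F$, and $t\mapsto\cl C_t$ is continuous on them. By compactness, the bad intervals with an endpoint in $Z_1\cup Z_2$ have lengths bounded away from zero.

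Next we prune $Z$. Start with $E_k=Z_k$. Repeatedly delete from $E_k$, for $k=1,2$, the points at which the $k$-th marginal of $\xi|_{Z\cap(E_1\times E_2)}$ has $\vartheta$-density below $1/10$. Each point is deleted at most once, so the total loss of mass is at most $2/10$. In the limit we obtain a set $Z'=Z\cap(E_1\times E_2)$ such that $\xi'=\xi|_{Z'}$ is non-zero and
\begin{equation}\label{eqn:pruned}
\vartheta|_{E_k}\leq10\,\xi'_k,\qquad k=1,2.
\end{equation}

\medskip
\textbf{Step 5. Conclusion.}
We check \eqref{eqn:rare} for $\xi'$ and $Z'$. By symmetry, let $k=1$. Let $n$ be large, and let $A,A'$ be $n$-neighbours with $A$ on the left. Suppose that $z,z'\in Z$ satisfy $s=z_1\in A$, $t=z_1'\in A'$ and $\lVert z-z'\rVert_\infty<4\cdot2^{-n}$. Put $\theta=t-s$, so that $2^{-n}\leq\theta<4\cdot2^{-n}$. Write $v,u$ and $v',u'$ for the values of $v(\cdot),u(\cdot)$ at $z$ and $z'$.

By \eqref{eqn:pencil} and the equality $\ell_{z_2'}(u')=\ell_t(u')$,
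\begin{equation*}
(z_2-s)\tau_v(u')=(\ell_{z_2}-\ell_{z'_2})(u')+(\ell_t-\ell_s)(u').
\end{equation*}
By \eqref{eqn:order} and \eqref{eqn:harnack}, the right-hand side has modulus at most $5R\theta$. So $\lvert\tau_v(u')\rvert\leq M\theta$, and likewise $\lvert\tau_{v'}(u)\rvert\leq M\theta$. Thus \eqref{eqn:close} holds. The interval $[s,t]$ is too short to be bad, so \eqref{eqn:gap} fails. By uniform continuity $\lvert u-u'\rvert\leq\varepsilon$, and \eqref{eqn:harnack} gives
\begin{equation}\label{eqn:upper}
\ell_t-\ell_s\leq2\varepsilon\theta\quad\text{at $u$ and at $u'$.}
\end{equation}

For $r\in Z_1\cap[s,t]$, uniform continuity also shows that $\cl C_s$ and $\cl C_t$ lie in $(1+\varepsilon)C_r$. Apply \eqref{eqn:order} at $u/(1+\varepsilon)$ and at $u'/(1+\varepsilon)$. For $r\leq r'$ in $Z_1\cap[s,t]$, this gives
\begin{equation}\label{eqn:lower}
\ell_{r'}-\ell_r\geq-\varepsilon(r'-r)\quad\text{at $u$ and at $u'$.}
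\end{equation}
Let $s_*=\max(Z_1\cap\cl A)$ and $t_*=\min(Z_1\cap\cl A')$. Then $s\leq s_*<t_*\leq t$ and $t_*-s_*\geq\theta/4$. By \eqref{eqn:upper} and \eqref{eqn:lower}, the function
\begin{equation*}
\ell_{t_*}-\ell_{s_*}=(\ell_t-\ell_s)-(\ell_t-\ell_{t_*})-(\ell_{s_*}-\ell_s)
\end{equation*}
takes values in $[-\varepsilon\theta,3\varepsilon\theta]$ at $u$ and $u'$. Put $h=(\ell_{t_*}-\ell_{s_*})/(t_*-s_*)$. Then $h(0)=1$ and $\lvert h(u)\rvert,\lvert h(u')\rvert\leq12\varepsilon$.

The function $h$ depends only on $A$ and $A'$. By (b) and \eqref{eqn:pruned}, the left-hand side of \eqref{eqn:rare} for $\xi'$ is at most $\frac{\kappa}{10}\vartheta(A\cap E_1)\leq\kappa\xi'_1(A)$. The same holds with $A$ and $A'$ interchanged. By Lemma \ref{lem:entropy}, $\xi'$ has an atom. This is impossible, since $\vartheta$ has none.
\end{proof}

\section{Complete description of polar sets}\label{s:complete}

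\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
In $\R^d$ there are at most countably many components of dimension $d$. So the case $\dim\A\leq3$ falls under (iii), and in case (ii) we may work in $\R^3$.

Choose a maximal transport $\pi^1$. In case (ii), use Lemma \ref{lem:maximal} with $r=q$ to arrange in addition the following. For every $\pi\in\GF$ and almost every $i$, the measure $\bar\lambda_i|_{\partial I_i}$ is concentrated on the support in $\R^3$ of $\bar\lambda^1_i|_{\partial I_i}$. A similar choice is made in \cite{DMT}. Put
\begin{equation*}
Z_0=\{(i,y)\mid\Phi(y)\in\Theta(\bar\lambda^1_i)\}.
\end{equation*}
For $\pi\in\GF$, let $\sigma_\pi$ be the restriction of $\bar\pi$ to the complement of $Z_0$. It is concentrated on the pairs with $\Phi(y)\in\partial I_i$.

\medskip
\textbf{Step 1. The measure $\sigma_\pi$ is concentrated on $\At_\pi$.}
Let $\gamma$ be its restriction to the complement of $\At_\pi$. Neither disintegration of $\gamma$ has atoms. So $\gamma$ does not charge any countable family of components. Nor does it charge the components of dimension at most one, whose relative boundaries are finite. In case (iii) this gives $\gamma=0$.

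In case (ii), only the planar components remain. Let $E$ be the relative interior of an edge of $\cl I_i$. It is open in $\partial I_i$, so $\bar\lambda_i|_E$ is concentrated on the support of $\bar\lambda^1_i|_E$. By Lemma \ref{lem:core}, all but at most two points of that support lie in $\Theta(\bar\lambda^1_i)$. Hence the conditional measure of $\gamma$ given $i$ charges no edge, and therefore no line. Theorem \ref{thm:paving}(iv) supplies (R), and Proposition \ref{pro:planar} gives $\gamma=0$.

\medskip
\textbf{Step 2. The family $(\sigma_\pi)$ is separable in total variation.}
Suppose not. Then for some $\varepsilon>0$ there is an uncountable set $P\subset\GF$ such that $\lVert\sigma_\pi-\sigma_{\pi'}\rVert>\varepsilon$ for distinct $\pi,\pi'\in P$. Refine the Polish topology of $\GF$, keeping its Borel sets, so that the Borel map $\pi\mapsto\sigma_\pi$ becomes weakly continuous \cite[Theorem 13.11]{Kechris}. Total variation is weakly lower semi-continuous, so the relation $\lVert\sigma_\pi-\sigma_{\pi'}\rVert>\varepsilon$ is now open.

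After we remove countably many points, $P$ has no isolated points. Every open set that meets $P$ then contains the closures of two arbitrarily small open sets that meet $P$ and whose product lies in this relation. Iterating, we get a continuous family $(\pi_c)_{c\in\{0,1\}^{\mathbb{N}}}$ with $\lVert\sigma_{\pi_c}-\sigma_{\pi_{c'}}\rVert>\varepsilon$ for $c\neq c'$.

Let $\pi=\int\pi_c\,dc$, for the uniform measure on $\{0,1\}^{\mathbb{N}}$. By Step 1, $\sigma_\pi=\int\sigma_{\pi_c}\,dc$ is concentrated on $\At_\pi$. So is $\sigma_{\pi_c}$ for almost every $c$. By Lemma \ref{lem:atoms}, all these measures have densities with respect to $\bar\pi$. This contradicts the separability of $L^1(\bar\pi)$.

\medskip
\textbf{Step 3. Conclusion.}
Choose $\pi_1,\pi_2,\dots$ so that the measures $\sigma_{\pi_k}$ are dense in the family, and put
\begin{equation*}
\pi_*=\tfrac12\pi^1+\sum_{k\geq1}2^{-k-1}\pi_k.
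\end{equation*}
Every $\sigma_\pi$ is absolutely continuous with respect to $\sigma_{\pi_*}$. By Step 1, every $\bar\pi$ is therefore concentrated on $Z_0\cup\At_{\pi_*}$. We have $\pi^1\leq2\pi_*$, and $\Phi$ maps the atoms of a measure into its core. So the preimage of $Z_0\cup\At_{\pi_*}$ lies in $J_{\pi_*}$, up to a marginally null set. Thus the complement of $J_{\pi_*}$ is polar. Together with Theorem \ref{thm:cores}(ii), this proves \eqref{eqn:single}.
\end{proof}

\section{A counterexample in dimension four}\label{s:four}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It suffices to treat $d=4$.

\medskip
\textbf{Step 1. Digits.}
We choose numbers $\alpha_{k,j},\tau_{k,j}\in(0,1)$ for $k\geq1$ and $j\in\mathbb{Z}/k\mathbb{Z}$, and say that they have level $k$. For $e=(k,j,l,j')$, put $w_e=\alpha_{k,j}\tau_{l,j'}$ and give it level $\max\{k,l\}$. Fix in advance integers $M_e\geq2$ with $\sum_e1/M_e<\infty$. An integer combination of these numbers is \emph{allowed} if the coefficients of the $\alpha_{k,j}$ and $\tau_{k,j}$ have modulus at most one, and that of each $w_e$ has modulus at most $M_e$.

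Choose the $\alpha_{k,j},\tau_{k,j}$ level by level, algebraically independent over $\mathbb{Q}$. The finitely many non-trivial allowed combinations of levels at most $n$ then have moduli at least some $\delta_n>0$. Let $r_n$ be the largest modulus of an allowed combination of level exactly $n$. Every $w_e$ of level $n+1$ has a factor of that level, so we can ensure that $r_{n+1}<\frac14\min\{r_n,\delta_n\}$. Then every infinite allowed combination converges, and only the trivial one vanishes.

\medskip
\textbf{Step 2. The marginals.}
Let $A_k,T_k$ be uniform on $\mathbb{Z}/k\mathbb{Z}$ and let $B_e$ be uniform on $\{1,\dots,M_e\}$, all independent. Put
\begin{equation*}
a=\sum_k\alpha_{k,A_k},\qquad t=\sum_k\tau_{k,T_k},\qquad b=\sum_eB_ew_e,\qquad s=at+b.
\end{equation*}
Then $s=\sum_eS_ew_e$, where
\begin{equation}\label{eqn:digits}
S_e=B_e+\mathbf{1}\{A_k=j,\ T_l=j'\}\in\{1,\dots,M_e+1\}\quad\text{for }e=(k,j,l,j').
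\end{equation}
By Step 1, the numbers $a,t,b,s$ determine the sequences $A,T,B,S$ respectively.

Let $m_1=\E t$ and $m_2=\E t^2>m_1^2$. Define
\begin{equation*}
Y=(t,t^2,s,ts),\qquad X=\E(Y\mid a,b)=(m_1,\ m_2,\ am_1+b,\ am_2+bm_1).
\end{equation*}
Let $\mu,\nu,\pi_0$ be the laws of $X$, $Y$ and $(X,Y)$. Then $\pi_0$ is a martingale transport. The vector $X$ determines $(a,b)$. So we may regard $a,b,A,B$ as functions of $x\in\supp\mu$, and $t,s,T,S$ as functions of $y\in\supp\nu$.

\medskip
\textbf{Step 3. Polar sets.}
The function $(s-at-b)^2-s^2$ is affine in $y$, with coefficients that depend on $x$. Hence $(s-at-b)^2$ has the same integral under all martingale transports between $\mu$ and $\nu$. Under $\pi_0$ this integral is zero. So every martingale transport $\pi$ is concentrated on $\{s=at+b\}$. By uniqueness of digits, \eqref{eqn:digits} holds $\pi$-almost surely, and
\begin{equation*}
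\pi(A_k=j,\ T_l=j')=\int S_e\,d\nu-\int B_e\,d\mu=\frac1{kl}.
\end{equation*}
For $\sigma\in\prod_k\mathbb{Z}/k\mathbb{Z}$, let $U_\sigma=\{(x,y)\mid T_k=A_k+\sigma_k\text{ for all }k\}$. Then $\pi(U_\sigma)\leq1/k$ for every $k$, so $U_\sigma$ is polar.

\medskip
\textbf{Step 4. Conclusion.}
Let $\gamma_\sigma$ be the law of $(X,Y)$ when $A$ and $B$ are sampled as before and $T=A+\sigma$. It is concentrated on $U_\sigma$ and has first marginal $\mu$. Averaging over uniform $\sigma$ gives $\pi_0=\int\gamma_\sigma\,d\sigma$.

Let $E=\{y\mid2\leq S_e\leq M_e\text{ for all }e\}$. Given any values of $A$ and $T$, the event $Y\in E$ has probability $\prod_e(1-1/M_e)>0$. On this event the digits $S_e$ are independent and uniform on $\{2,\dots,M_e\}$. Since $T$ is uniform under $\gamma_\sigma$, the second marginal of $\gamma_\sigma$ agrees with $\nu$ on $E$. So the restriction of $\gamma_\sigma$ to $\R^4\times E$ is admissible and non-zero.

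Let $J_0$ be a Borel set with $\pi_0(J_0)=1$. Then $\gamma_\sigma(J_0)=1$ for some $\sigma$. The polar set $U_\sigma\cap J_0$ carries a non-zero admissible measure, so it is not marginally null.

Finally, suppose that a universally measurable $J$ satisfied \eqref{eqn:single}. All Borel subsets of its complement would be polar. Hence $J$ would contain such a set $J_0$, which is a contradiction.
\end{proof}

\begin{remark}
In this example $I(x)$ lies in the plane $\{y_3=ay_1+b,\ y_4=ay_2+by_1\}$, which contains no point of $\supp\mu$ other than $x$. So the conditional measures of $\mu$ on the components are Dirac masses. The second conjecture in \cite[Remark 14.10]{Ciosmak} predicts \eqref{eqn:single}, with a particular $J$, whenever these measures have countable support. It therefore fails, and no other measurable choice of $J$ repairs it. The example also shows that ``greater than one'' cannot be replaced by ``greater than two'' in Theorem \ref{thm:main}(iii).
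\end{remark}

\section{Further research}

For non-local transports, the components of Theorem \ref{thm:paving} have canonical closures, but their construction depends on $\pi$ and $B$. We do not know whether one choice of $B$ gives (v) for all polar sets at once. In dimensions $d\geq4$, Theorem \ref{thm:main} gives sufficient conditions for \eqref{eqn:single}. We do not have a criterion in terms of $\mu$ and $\nu$ that is also necessary.

\begin{thebibliography}{99}

\bibitem{BGMS} M. Beiglb\"ock, M. Goldstern, G. Maresch and W. Schachermayer, \emph{Optimal and better transport plans}, J. Funct. Anal. \textbf{256} (2009), 1907--1927.

\bibitem{BJ} M. Beiglb\"ock and N. Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. \textbf{44} (2016), 42--106.

\bibitem{BNT} M. Beiglb\"ock, M. Nutz and N. Touzi, \emph{Complete duality for martingale optimal transport on the line}, Ann. Probab. \textbf{45} (2017), 3038--3074.

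\bibitem{CD} L. Caravenna and S. Daneri, \emph{The disintegration of the Lebesgue measure on the faces of a convex function}, J. Funct. Anal. \textbf{258} (2010), 3604--3661.

\bibitem{CDG} G. Carlier, R.-A. Dana and A. Galichon, \emph{Pareto efficiency for the concave order and multivariate comonotonicity}, J. Econom. Theory \textbf{147} (2012), 207--229.

\bibitem{Ciosmak} K. J. Ciosmak, \emph{Localisation for constrained transports I: theory}, arXiv preprint, December 2023.

\bibitem{Ciosmak2} K. J. Ciosmak, \emph{Localisation for constrained transports II: applications}, preprint.

\bibitem{CM} I. Csisz\'ar and F. Mat\'u\v{s}, \emph{Convex cores of measures on $\R^d$}, Studia Sci. Math. Hungar. \textbf{38} (2001), 177--190.

\bibitem{DM} H. De March, \emph{Quasi-sure duality for multi-dimensional martingale optimal transport}, arXiv:1805.01757.

\bibitem{DMT} H. De March and N. Touzi, \emph{Irreducible convex paving for decomposition of multidimensional martingale transport plans}, Ann. Probab. \textbf{47} (2019), 1726--1774.

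\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim, \emph{Structure of optimal martingale transport plans in general dimensions}, Ann. Probab. \textbf{47} (2019), 109--164.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kellerer} H. G. Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 399--432.

\bibitem{Larman} D. G. Larman, \emph{A compact set of disjoint line segments in $E^3$ whose end set has positive measure}, Mathematika \textbf{18} (1971), 112--125.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{NS} M. Nutz and F. Stebegg, \emph{Canonical supermartingale couplings}, Ann. Probab. \textbf{46} (2018), 3351--3398.

\bibitem{OS} J. Ob\l\'oj and P. Siorpaes, \emph{Structure of martingale transports in finite dimensions}, arXiv:1702.08433.

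\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem{ST} W. Schachermayer and B. Tschiderer, \emph{The decomposition of stretched Brownian motion into Bass martingales}, arXiv:2406.10656.

\bibitem{Strassen} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Wang} X. Wang, \emph{Convex order and moment persuasion}, arXiv:2609.13696.

\end{thebibliography}

\end{document}
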